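\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cd}{card}

\title{Embedding rings in self-injective rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ring is called right self-injective if it is injective as a right
module over itself. Right nonsingular rings and algebras over fields
have long been known to embed in such rings. For arbitrary rings, Menal
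and V\'amos obtained embeddings in rings with the weaker property of
FP-injectivity.

It is proved that every ring embeds, as a unital subring, in a right
self-injective ring. If the given ring has infinite cardinality
$\kappa$, the overring can be taken of cardinality at most
$2^{\kappa^{\aleph_0}}$, and for every $\kappa$ this bound is best
possible. The embedding theorem also holds for algebras over any
Dedekind domain, and for pure algebras over any commutative Noetherian
ring.

It does not hold for algebras over an arbitrary commutative ring. We
exhibit a commutative local ring that lies in the center of no right
self-injective ring, and embeds in no two-sided self-injective ring.
\end{abstract}

\medskip
The embedding results occupy \S\S\ref{S.conv}--\ref{S.main}; the main
one is Theorem~\ref{T.main}. The examples of
\S\S\ref{S.size}--\ref{S.center} show that it cannot be improved in
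three natural directions, and can be read independently of its proof.

\bigskip
\begin{center}{\bf I. EMBEDDING THEOREMS.}\end{center}

\section{Conventions; purity, duality, and modules over a
category.}\label{S.conv}

Rings are associative with $1$. Modules, subrings and homomorphisms are
unital unless we say otherwise, and $gf$ means ``first $f$, then $g$''.
The letter $K$ always denotes a commutative ring. A \emph{$K$-algebra}
is a ring given with a homomorphism from $K$ into its center. We shall
use the fact that any direct product of right self-injective rings is
right self-injective \cite[\S3B]{Lam}.

A map $Y\to A$ of $K$-modules is \emph{pure} if
$M\otimes_K Y\to M\otimes_K A$ is one-to-one for every $K$-module $M$.
It is enough to test finitely generated $M$. We call a $K$-algebra $R$
\emph{pure} if the structure map $K\to R$ is pure. For instance, a
nonzero algebra over a field is pure, and so is $K\times R$ for any
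$K$-algebra $R$. By associativity of tensor products, if $R$ is pure
then $Y\to Y\otimes_K R$ is pure for every $K$-module $Y$, and
$R\otimes_K L$ is a pure $L$-algebra for every commutative
$K$-algebra~$L$.

When $K$ is a complete Noetherian local ring with maximal ideal $\m$, we
write $E$ for the injective hull of $K/\m$, and $M^*=\Hom_K(M,E)$. The
functor $(-)^*$ is exact and faithful. From Matlis's theory
\cite{Matlis} we need the following two facts.
\begin{gather}
\text{For finitely generated $X$, the natural map $X\to X^{**}$ is
bijective.}\label{x.reflexive}\\
\text{The $K$-module $E$ is countably generated.}\label{x.countable}
\end{gather}
(Indeed, $E$ is the union of the annihilators in $E$ of the ideals
$\m^n$, and these have finite length.)

Let $\Lambda$ be a small $K$-linear category, with hom-sets
$\Lambda(X,Y)$. A \emph{$\Lambda$-module} is a covariant $K$-linear
functor $M$ from $\Lambda$ to $K$-modules, and a homomorphism of
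$\Lambda$-modules is a natural transformation. An \emph{element} of $M$
is an element of one of the sets $M(X)$. For $a\in\Lambda(X,Y)$ and
$u\in M(X)$ we write $au\in M(Y)$ for $M(a)(u)$. Submodules, kernels,
images and limits are formed objectwise.

By Yoneda's lemma, homomorphisms $\Lambda(X,-)\to M$ correspond to
elements of $M(X)$. Baer's criterion takes the following form
\cite[Proposition~V.2.9]{Stenstrom}: a $\Lambda$-module $U$ is injective
if and only if, for every object $X$, every homomorphism from a
submodule of $\Lambda(X,-)$ into $U$ extends to $\Lambda(X,-)$.

We shall call $U$ a \emph{generator} if every $\Lambda(X,-)$ is a
homomorphic image of $U$. Every element of every $\Lambda$-module then
lies in the image of some homomorphism from $U$. (This is a little
stronger than the usual meaning of the word, and is what our
construction will give.)

\section{Background; easy cases; the idea of the
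construction.}\label{S.back}

Every module embeds in an injective module. The corresponding problem
for rings is whether every ring $R$ embeds in a right self-injective
ring.

The first candidate for the overring is the injective hull of the module
$R_R$. If $R$ is right nonsingular, this hull is indeed a right
self-injective overring, as shown by Johnson and Wong \cite{JW}. But
Osofsky \cite{O64} found that in general the hull need not have any ring
structure compatible with its module structure. Camillo, Herzog and
Nielsen \cite{CHN} showed that when it does have one, it still need not
be self-injective. See \cite{BPR} for a survey of this line of work.

If arbitrary overrings are allowed, some further cases are easy. An
algebra $R$ over a field $k$ embeds in $\End_k(R)$, which is right
self-injective. A finite ring $R$ embeds in its split null extension by
the bimodule $\Hom_\Z(R,\Q/\Z)$, which is quasi-Frobenius. Taking direct
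products, one gets all residually finite rings.

The strongest earlier result known to me that applies to all rings is
that of Menal and V\'amos \cite{MV}: every ring embeds in a self
FP-injective ring. Here a ring $T$ is right self FP-injective if every
homomorphism into $T$ from a \emph{finitely generated} submodule of a
free right $T$-module extends to the whole free module. Their approach
is through existential closure, which suits a condition involving
finitely many equations at a time. To get self-injectivity in that way,
one would have to adjoin solutions to systems of equations as large as
the ring being built, and each enlargement creates new systems. As far
as I have been able to determine, the question of whether ``FP'' can be
deleted from their theorem has remained unanswered. We shall see that it
can.

To see what is needed, try to imitate the argument for algebras over a
field, with $\Z/4\Z$ in place of $k$. The endomorphism ring of a free
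$\Z/4\Z$-module $F$ is right self-injective. However, the eight-element
ring $\Z[x]/(2x,\,x^2-2)$ cannot act faithfully on $F$, since $2x=0$
forces $xF\subseteq 2F$, and hence $x^2F=0$. The trouble is that the
additive group of this ring has a summand $\Z/2\Z$, which is not
projective over~$\Z/4\Z$.

So we replace the base ring $K$ by the \emph{category} of all finitely
generated $K$-modules. Over this category, each finitely generated
$K$-module gives a projective module, and each $K$-module a flat one.
When $K$ is complete local, we can then make the finitely generated
projectives injective, by adjoining a square-zero ideal dual to the
category. Dualizing the flat module that belongs to a suitable
$R$-module, we get an injective generator on which $R$ acts faithfully.
Its endomorphism ring is the desired overring.

The separate devices used here are known. For modules as flat functors,
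see \cite{CB}. That the dual of a flat module is injective is Lambek's
theorem \cite{Lambek}. Square-zero extension by a dualizing module is
the device behind Osofsky's self-injective ring
$\Z_p\oplus\Z(p^\infty)$ \cite{O66}, and is studied in general by Faith
\cite{Faith}.

We treat injective generators in \S\ref{S.gen}, construct the category
in \S\ref{S.cat}, and reduce the general problem to the complete local
case in \S\ref{S.main}.

\section{Injective generators, and how to make them
small.}\label{S.gen}

Throughout this section, $\Lambda$ is a small $K$-linear category. The
first lemma is a known consequence of the Gabriel--Popescu theorem
\cite{GP}, but a direct proof is short.

\begin{lemma}\label{L.End}
If a $\Lambda$-module $U$ is an injective generator, then the
$K$-algebra $S=\End_\Lambda(U)$ is right self-injective.
\end{lemma}

\begin{proof}
Let $I$ be a right ideal of $S$, and $\varphi:I\to S$ a homomorphism of
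right $S$-modules. On the submodule $\sum_{a\in I}a(U)$ of $U$, we wish
to define a homomorphism into $U$ by
\begin{equation}\label{x.theta}
\textstyle\sum_{i=1}^n a_i(u_i)\ \mapsto\ \sum_{i=1}^n\varphi(a_i)(u_i)
\qquad(a_i\in I,\ u_i\in U(X)).
\end{equation}
To see that this is well defined, suppose $\sum a_i(u_i)=0$. Then
$(u_1,\dots,u_n)$ lies in the kernel $N$ of the map $U^n\to U$ with
components $a_1,\dots,a_n$. Since $U$ is a generator, there are a
homomorphism $(s_1,\dots,s_n):U\to N\subseteq U^n$ and an element
$u\in U(X)$ such that $s_i(u)=u_i$ for all $i$. We have $\sum a_is_i=0$
in $S$, hence $\sum\varphi(a_i)s_i=0$. Evaluating at $u$ gives
$\sum\varphi(a_i)(u_i)=0$, as required.

As $U$ is injective, (\ref{x.theta}) extends to some $s\in S$. Then
$sa=\varphi(a)$ for all $a\in I$, so $S_S$ is injective by Baer's
criterion.
\end{proof}

The injective generators that we construct will be too large to give the
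best bound on $\cd(S)$. We cut them down by a closing-off argument of
L\"owenheim--Skolem type, arranged as in \cite[\S3]{Bergman}: several
closure processes are run together along a regular cardinal, and the
result is bounded by a cardinal stable under the relevant
exponentiation.

\begin{lemma}\label{L.small}
Let $\mu$ be an infinite cardinal with $\mu^{\aleph_0}=\mu$. Suppose
that $\Lambda$ has at most $\mu$ morphisms, and that every submodule of
every $\Lambda(X,-)$ is countably generated. Let $U$ be an injective
generator, and $R$ a subalgebra of $\End_\Lambda(U)$ of cardinality at
most $\mu$.

Then $U$ has an $R$-invariant submodule $U'$, with at most $\mu$
elements, which is an injective generator and on which $R$ acts
faithfully.
\end{lemma}

\begin{proof}
The $R$-invariant submodule generated by a set $G$ of elements of $U$
consists of finite sums of elements $a\,r(u)$, with $a$ a morphism of
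$\Lambda$, $r\in R$ and $u\in G$. So it has at most $\mu$ elements if
$G$ does.

For each object $X$, choose a surjection $U\to\Lambda(X,-)$ and an
element of $U(X)$ that it sends to $1_X$. For each nonzero $r\in R$,
choose an element of $U$ not annihilated by $r$. Let $U_0$ be the
$R$-invariant submodule generated by all these elements. Any
$R$-invariant submodule containing $U_0$ is then a generator on which
$R$ acts faithfully.

We build an ascending chain of $R$-invariant submodules $U_\alpha$
$(\alpha\leq\omega_1)$, each with at most $\mu$ elements. At limit
ordinals we take unions; note that $\aleph_1\leq\mu$. Given $U_\alpha$,
consider the triples $(X,I,\varphi)$ in which $I$ is a submodule of
$\Lambda(X,-)$ and $\varphi:I\to U_\alpha$ is a homomorphism. Such a
triple is determined by $X$, a countable generating family for $I$, and
the images of that family. Hence there are at most $\mu^{\aleph_0}=\mu$
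of them. For each, choose an extension $\Lambda(X,-)\to U$ of $\varphi$.
Let $U_{\alpha+1}$ be the $R$-invariant submodule generated by
$U_\alpha$ and the images of these extensions.

Put $U'=U_{\omega_1}$. A homomorphism into $U'$ from a submodule $I$ of
$\Lambda(X,-)$ has image in some $U_\alpha$ with $\alpha<\omega_1$,
because $I$ is countably generated. It therefore extends to a
homomorphism $\Lambda(X,-)\to U_{\alpha+1}$. So $U'$ is injective by
Baer's criterion.
\end{proof}

\section{A category whose representable modules are
injective.}\label{S.cat}

In this section $K$ is a complete Noetherian local ring, possibly
Artinian or a field. Unadorned $\Hom$ and $\otimes$ are over~$K$.

For arbitrary $K$-modules $X$ and $Y$, let
\begin{equation}\label{x.H}
H(X,Y)\ =\ \Hom(X,Y)\ \oplus\ (Y\otimes X^*).
\end{equation}
Given $(f,\xi)\in H(X,Y)$ and $(g,\eta)\in H(Y,Z)$, let
\begin{equation}\label{x.comp}
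(g,\eta)\circ(f,\xi)\ =\
\bigl(gf,\ (g\otimes 1)\xi+(1\otimes f^*)\eta\bigr)\ \in\ H(X,Z).
\end{equation}
This operation is $K$-bilinear, with identity elements $(1_X,0)$. It is
associative, since either bracketing of
$(h,\zeta)\circ(g,\eta)\circ(f,\xi)$ gives
\[
\bigl(hgf,\ (hg\otimes 1)\xi+(h\otimes f^*)\eta+(1\otimes f^*g^*)\zeta\bigr).
\]
Thus the $H(X,Y)$ are the hom-sets of a $K$-linear category. We identify
each $K$-linear map $f$ with the morphism $(f,0)$ of this category.

\begin{definition}\label{D.U}
Let $\cC$ be a set of representatives for the isomorphism classes of
finitely generated $K$-modules, with $K\in\cC$. Let $\Lambda$ be the
category with object-set $\cC$, hom-sets $\Lambda(X,Y)=H(X,Y)$, and
composition \textup{(\ref{x.comp})}.

For any $K$-module $A$, let $U_A$ be the $\Lambda$-module given by
\[
U_A(X)\ =\ H(X,A)^*,\qquad (au)(b)\ =\ u(b\circ a),
\]
where $a\in\Lambda(X,Y)$, $u\in U_A(X)$ and $b\in H(Y,A)$. For a
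$K$-linear map $g:A\to B$, define $U_g:U_B\to U_A$ by
$U_g(u)(b)=u(g\circ b)$.
\end{definition}

So $A\mapsto U_A$ is a contravariant $K$-linear functor from $K$-modules
to $\Lambda$-modules.

\begin{lemma}\label{L.rep}
For each $Y\in\cC$, we have $U_Y\cong\Lambda(Y,-)$.
\end{lemma}

\begin{proof}
Define $\tau\in U_Y(Y)=H(Y,Y)^*$ to be zero on $\Hom(Y,Y)$, and to send
$y\otimes\chi$ to $\chi(y)$. We shall show that the homomorphism
$\Lambda(Y,-)\to U_Y$ given by $a\mapsto a\tau$ is bijective at each
$X\in\cC$.

For $a=(f,\,x\otimes\chi)\in H(Y,X)$ and $b=(g,\,y\otimes\psi)\in
H(X,Y)$, formula (\ref{x.comp}) gives
\[
(a\tau)(b)\ =\ \tau(b\circ a)\ =\ \chi(g(x))+\psi(f(y)).
\]
Hence our map $H(Y,X)\to H(X,Y)^*$ is the direct sum of the two natural
maps
\[
\Hom(Y,X)\ \to\ (Y\otimes X^*)^*\cong\Hom(Y,X^{**}),
\qquad
X\otimes Y^*\ \to\ \Hom(X,Y)^*.
\]
The first is bijective by (\ref{x.reflexive}). The second is a natural
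transformation between two additive right exact functors of $X$, and is
bijective for $X=K$. So it is bijective for every finitely
presented~$X$.
\end{proof}

\begin{lemma}\label{L.inj}
For every $K$-module $A$, the $\Lambda$-module $U_A$ is injective.
\end{lemma}

\begin{proof}
For $Y\in\cC$ and any $\Lambda$-module $M$ there is an isomorphism
\begin{equation}\label{x.Yoneda}
\Hom_\Lambda(M,U_Y)\ \cong\ M(Y)^*,
\end{equation}
natural in $M$ and $Y$. It takes $\varphi$ to the functional
$m\mapsto\varphi(m)(1_Y)$. Its inverse takes $\chi$ to the homomorphism
that sends $m\in M(X)$ to the functional $b\mapsto\chi(bm)$ on $H(X,Y)$.

Now $A$ is the directed union of its finitely generated submodules, so
we can write $A=\varinjlim Y_i$ for a directed system of modules
$Y_i\in\cC$. Each $X\in\cC$ is finitely presented, so (\ref{x.H}) shows
that $H(X,A)=\varinjlim H(X,Y_i)$. Dualizing, we get
$U_A=\varprojlim U_{Y_i}$. Hence by (\ref{x.Yoneda}),
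\[
\Hom_\Lambda(M,U_A)\ \cong\ \varprojlim\,M(Y_i)^*\ \cong\
\bigl(\varinjlim\,M(Y_i)\bigr)^*,
\]
naturally in $M$. Evaluation at an object, passage to directed colimits,
and $(-)^*$ are all exact. So $\Hom_\Lambda(-,U_A)$ is exact.
\end{proof}

\begin{lemma}\label{L.maps}
Let $g:A\to B$ be a map of $K$-modules. If $g$ is pure, then $U_g$ is
surjective. If $g\neq 0$, then $U_g\neq 0$.
\end{lemma}

\begin{proof}
The component of $U_g$ at $X$ is the dual of the map
\[
\Hom(X,g)\oplus(g\otimes 1_{X^*}):\ H(X,A)\ \to\ H(X,B).
\]
If $g$ is pure, this map is one-to-one for all $X$. If $g\neq 0$, it is
nonzero for $X=K$. Both assertions follow, since $(-)^*$ is exact and
faithful.
\end{proof}

We can now handle pure algebras over $K$.

\begin{proposition}\label{P.local}
Let $K$ be a complete Noetherian local ring, and $R$ a pure $K$-algebra.
Then $R$ embeds in a right self-injective $K$-algebra~$S$.

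Suppose, moreover, that $K$ has only countably many isomorphism classes
of finitely generated modules, and that $\cd(R)\leq\mu$, where $\mu$ is
infinite and $\mu^{\aleph_0}=\mu$. Then $S$ can be taken of cardinality
at most~$2^\mu$.
\end{proposition}

\begin{proof}
Consider the right $R$-module
\[
A\ =\ \textstyle\bigoplus_{Y\in\cC}\ Y\otimes R.
\]
It is faithful, since $K\in\cC$. By Lemma~\ref{L.inj}, $U_A$ is
injective. Since $R$ is pure, each of the maps $Y\to Y\otimes R\to A$ is
pure. So by Lemmas~\ref{L.maps} and~\ref{L.rep}, $U_A$ maps onto
$U_Y\cong\Lambda(Y,-)$ for every $Y\in\cC$; that is, $U_A$ is a
generator. By Lemma~\ref{L.End}, $S=\End_\Lambda(U_A)$ is right
self-injective.

For $r\in R$, let $\rho(r):A\to A$ be right multiplication by $r$. Both
$r\mapsto\rho(r)$ and $g\mapsto U_g$ are $K$-linear, preserve identity
elements, and reverse products. Hence $r\mapsto U_{\rho(r)}$ is a
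$K$-algebra homomorphism $R\to S$. It is one-to-one by
Lemma~\ref{L.maps}. This proves the first assertion.

For the second, note that over a Noetherian ring, submodules of
countably generated modules are countably generated. If $X\in\cC$, then
$X^*$ embeds in some $E^n$, so by (\ref{x.countable}) and (\ref{x.H}),
each $\Lambda(X,Y)$ is a countably generated $K$-module. Since $\cC$ is
now countable, it follows that every submodule of every $\Lambda(X,-)$
is countably generated. Also, $K$ embeds in $R$, so $\cd(K)\leq\mu$, and
$\Lambda$ has at most $\mu$ morphisms. We can therefore apply
Lemma~\ref{L.small} to $U_A$, getting a submodule $U'$. Then $R$ embeds
in $\End_\Lambda(U')$, which is right self-injective by
Lemma~\ref{L.End} and has at most $\mu^\mu=2^\mu$ elements.
\end{proof}

\section{From complete local rings to the general
case.}\label{S.main}

For a maximal ideal $\m$ of a Noetherian ring $K$, let $\widehat{K}_\m$
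denote the completion of the local ring $K_\m$. It is flat over~$K$.

\begin{lemma}\label{L.global}
If $K$ is Noetherian and $R$ is a $K$-algebra, then the natural map
$R\to\prod_\m R\otimes_K\widehat{K}_\m$ is one-to-one.
\end{lemma}

\begin{proof}
Given a nonzero $r\in R$, choose $\m$ containing the annihilator $J$ of
$r$ in $K$. Then $Kr\otimes_K\widehat{K}_\m\cong
\widehat{K}_\m/J\widehat{K}_\m$ is nonzero, and is generated by
$r\otimes 1$. By flatness it embeds in $R\otimes_K\widehat{K}_\m$.
\end{proof}

Purity was needed in Proposition~\ref{P.local} to make $R$ act
\emph{unitally} on a generator. Over a discrete valuation ring, it can
always be arranged.

\begin{lemma}\label{L.dvr}
Let $K$ be a discrete valuation ring with prime element $\pi$, and $R$ a
$K$-algebra. Then $R$ is a direct product of at most two $K$-algebras,
each of which is a pure algebra over one of the rings
\begin{equation}\label{x.list}
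K,\qquad K[\pi^{-1}],\qquad K/\pi^mK\quad(m\geq 1).
\end{equation}
\end{lemma}

\begin{proof}
Every nonzero ideal of $K/\pi^{j+1}K$ contains $\pi^j$. So the map
$K/\pi^{j+1}K\to R/\pi^{j+1}R$ is one-to-one provided that
\begin{equation}\label{x.j}
\pi^j1_R\ \notin\ \pi^{j+1}R.
\end{equation}
If this holds for all $j\geq 0$, then $K\to R$ is also one-to-one. As
finitely generated $K$-modules are direct sums of cyclic ones, $R$ is
then pure over $K$. In the same way, a $K/\pi^mK$-algebra satisfying
(\ref{x.j}) for all $j<m$ is pure over $K/\pi^mK$.

Suppose instead that $\pi^n1_R=\pi^{n+1}u$ for some $n\geq 0$ and
$u\in R$. Then $\pi^n1_R=\pi^{2n}u^n$. Let $J$ be the annihilator of
$\pi^n$ in $R$. We have $1-\pi^nu^n\in J$, so $R=\pi^nR+J$. If
$\pi^nr\in J$, then $\pi^nr=u^n\pi^{2n}r=0$, so this sum of ideals is
direct. Therefore
\[
R\ \cong\ R/J\ \times\ R/\pi^nR.
\]
Since $1-\pi u\in J$, the first factor is an algebra over the field
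$K[\pi^{-1}]$, and so is pure over that field if it is nonzero.

Call the second factor $R'$. If it is nonzero, let $m\geq 1$ be least
such that $\pi^mR'=0$. A failure of (\ref{x.j}) in $R'$ for some $j<m$
would give $\pi^jR'=\pi^{j+1}R'=\dots=\pi^mR'=0$, contrary to the choice
of $m$. So $R'$ is pure over $K/\pi^mK$. Discarding zero factors, we get
the assertion.
\end{proof}

Putting the pieces together, we obtain

\begin{theorem}\label{T.alg}
Let $R$ be a $K$-algebra, and assume either that\\[.4em]
\textup{(i)}\ \ $K$ is a Dedekind domain, or that\\[.4em]
\textup{(ii)}\ \ $K$ is Noetherian and $R$ is pure.\\[.4em]
Then $R$ embeds as a $K$-algebra in a right self-injective $K$-algebra.

If embeddings are not required to preserve $1$, the same conclusion
holds for every algebra over every commutative Noetherian ring.
\end{theorem}

\begin{proof}
By Lemma~\ref{L.global}, and the fact that direct products preserve
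right self-injectivity, it is enough to embed each
$R\otimes_K\widehat{K}_\m$. In case (ii), this is a pure
$\widehat{K}_\m$-algebra, and Proposition~\ref{P.local} applies.

In case (i) we may assume that $K$ is not a field, since nonzero
algebras over a field fall under (ii). Then $\widehat{K}_\m$ is a
complete discrete valuation ring, and the corresponding rings
(\ref{x.list}) are all complete Noetherian local. So
Proposition~\ref{P.local} applies to each of the factors of
$R\otimes_K\widehat{K}_\m$ given by Lemma~\ref{L.dvr}.

For the last assertion, apply (ii) to $K\times R$.
\end{proof}

For $K=\Z$ this settles the problem of \S\ref{S.back}. We record that
case together with its cardinality bound.

\begin{theorem}\label{T.main}
Every ring $R$ embeds in a right self-injective ring $S$. If
$\cd(R)\leq\kappa$, where $\kappa$ is an infinite cardinal, then $S$ can
be chosen so that
\[
\cd(S)\ \leq\ 2^{\kappa^{\aleph_0}}.
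\]
\end{theorem}

\begin{proof}
Put $\mu=\kappa^{\aleph_0}$, so that
$\mu^{\aleph_0}=\mu\geq 2^{\aleph_0}$. For each prime $p$, the ring
$R\otimes_\Z\Z_p$ has at most $\mu$ elements. Hence by
Lemmas~\ref{L.global} and~\ref{L.dvr}, $R$ embeds in a direct product of
countably many rings of cardinality at most $\mu$, each pure over one of
$\Z_p$, $\Q_p$, $\Z/p^m\Z$. Each of these base rings has only countably
many finitely generated modules, up to isomorphism. So by
Proposition~\ref{P.local}, each factor embeds in a right self-injective
ring of cardinality at most $2^\mu$. The direct product $S$ of the
latter rings has cardinality at most $(2^\mu)^{\aleph_0}=2^\mu$.
\end{proof}

By passing to opposite rings, one gets the same theorem with ``left'' in
place of ``right''. We shall see in \S\ref{S.two} that one cannot have
both at once, but one can come as close as the next result says. Its
case $\lambda=\aleph_0$ recovers the theorem of Menal and V\'amos.

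\begin{corollary}\label{C.lambda}
Let $\lambda$ be an infinite regular cardinal. Every ring $R$ embeds in
a ring $T$ with the following property, on the right and on the left:
every homomorphism into $T$ from a submodule of a free $T$-module $F$
generated by fewer than $\lambda$ elements extends to~$F$.
\end{corollary}

\begin{proof}
Let $R_0=R$. For $0<\alpha<\lambda$, let $R_\alpha$ be an overring of
$\bigcup_{\beta<\alpha}R_\beta$ that is right self-injective if $\alpha$
is even, and left self-injective if $\alpha$ is odd. Let $T$ be the
union of this chain.

Let $\varphi$ be a homomorphism as in the statement, say of right
modules, and let fewer than $\lambda$ elements $x_i$ generate its
domain. Fix a basis of $F$. By regularity, all the coordinates of the
$x_i$, and all the $\varphi(x_i)$, lie in $R_\alpha$ for some even
$\alpha>0$. The restriction of $\varphi$ to $\sum x_iR_\alpha$ then
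extends to a homomorphism into $R_\alpha$ from the free
$R_\alpha$-module on our basis. The $T$-linear extension of that
homomorphism to $F$ extends~$\varphi$.
\end{proof}

\section{Some remaining questions.}\label{S.questions}

Lemma~\ref{L.dvr} depends on the structure of modules over a discrete
valuation ring, and I do not know whether its use can be avoided.

\begin{question}\label{Q.unital}
Does Theorem~\textup{\ref{T.alg}(ii)} hold without the assumption that
$R$ is pure? Does it do so at least when $K$ is Artinian?
\end{question}

The Noetherian hypothesis, on the other hand, cannot simply be dropped,
even when $R=K$ (Corollary~\ref{C.example}). One may thus ask

\begin{question}\label{Q.center}
Which commutative rings are subrings of centers of right self-injective
rings? Is every such ring embeddable in a commutative self-injective
ring?
\end{question}

Finally, Theorem~\ref{T.main} and Corollary~\ref{C.lambda} suggest a
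common strengthening. It holds for algebras over a field $k$, because
$\End_k(R)$ is von Neumann regular.

\begin{question}\label{Q.both}
Does every ring embed in a ring that is right self-injective and left
self FP-injective?
\end{question}

\bigskip
\begin{center}{\bf II. EXAMPLES AND OBSTRUCTIONS.}\end{center}

\section{Rings all of whose self-injective overrings are
large.}\label{S.size}

The examples in this and the next two sections rest on one notion. Below,
$1_P$ denotes the characteristic function of a set~$P$.

\begin{definition}\label{D.indep}
Let $c$ be an element of a ring $S$. A family $(v_i)_{i\in I}$ of
elements of $S$ is \emph{$c$-independent} if every relation
$\sum_i v_is_i=0$, with the $s_i\in S$ almost all zero, implies that
$cs_i=0$ for all~$i$.
\end{definition}

A family is $c$-independent if and only if its finite subfamilies are. A
sufficient condition is the existence of elements $b_j$ with
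$b_jv_i=\delta_{ij}c$. If $c\neq 0$, the members of a $c$-independent
family are distinct, so we may speak of $c$-independent sets.

\begin{lemma}\label{L.yP}
Let $S$ be right self-injective, and $(v_i)_{i\in I}$ a $c$-independent
family in $S$. Then for every $P\subseteq I$ there exists $y_P\in S$
such that
\[
y_P\,v_i\ =\ 1_P(i)\,c\qquad(i\in I).
\]
In particular, if $c\neq 0$ then $\cd(S)\geq 2^{\cd(I)}$.
\end{lemma}

\begin{proof}
By $c$-independence, $\sum_i v_is_i\mapsto\sum_{i\in P}cs_i$ is a
well-defined homomorphism from the right ideal $\sum v_iS$ into $S$. So
it is given by left multiplication by some~$y_P$.
\end{proof}

An algebra of infinite cardinality $\kappa$ over a field has a right
self-injective overring of cardinality at most $2^\kappa$, namely its
ring of vector space endomorphisms. For general rings, the larger bound
of Theorem~\ref{T.main} is really needed.

\begin{theorem}\label{T.sharp}
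For every infinite cardinal $\kappa$ there is a commutative ring $R$ of
cardinality $\kappa$, every right self-injective overring of which has
cardinality at least $2^{\kappa^{\aleph_0}}$.

In particular, there is a countable commutative ring for which the least
cardinality of a right self-injective overring is $2^{2^{\aleph_0}}$.
\end{theorem}

\begin{proof}
Let $t$ range over the finite sequences of elements of $\kappa$, and
write $|t|$ for the length of $t$. Form the abelian groups
\[
A=\textstyle\bigoplus_t\Z\,a_t,\qquad
B=\bigoplus_t(\Z/2^{|t|+1}\Z)\,b_t,\qquad
C=\Z[\tfrac12]/\Z.
\]
Make $R=\Z\oplus A\oplus B\oplus C$ a commutative ring with identity
element $1\in\Z$, by setting
\[
a_tb_t\ =\ b_ta_t\ =\ 2^{-|t|-1}+\Z\ \in\ C,
\]
and letting all other products among the $a_t$, the $b_t$ and the
elements of $C$ be zero. This respects the additive relations. It is
associative because every product of three elements of
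$A\oplus B\oplus C$ vanishes. Clearly $\cd(R)=\kappa$. Let
$c=\frac12+\Z\in C$.

Let $S$ be a right self-injective overring of $R$. In the free right
$S$-module on $e_0,e_1,\dots$, the elements $e_n-2e_{n+1}$ are linearly
independent, as one sees by looking at the least index occurring in a
relation. So they can be sent to arbitrary elements of $S$, and the
resulting homomorphism extends to the whole free module.

Given an infinite sequence $\eta$ of elements of $\kappa$, write
$\eta|n$ for its initial segment of length $n$. Sending $e_n-2e_{n+1}$
to $a_{\eta|n}$, we get elements $w_n\in S$ with
$w_n=a_{\eta|n}+2w_{n+1}$ for all $n$. Put $v_\eta=w_0$. Then for every
$m\geq 0$,
\[
v_\eta\ \in\ \textstyle\sum_{n=0}^m 2^na_{\eta|n}\ +\ 2^{m+1}S.
\]
Multiply on the left by $b_t$, where $|t|=m$. Since $2^{m+1}b_t=0$, we
find that
\begin{equation}\label{x.branch}
b_t\,v_\eta\ =\
\begin{cases}c&\text{if $t$ is an initial segment of $\eta$,}\\
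0&\text{otherwise.}\end{cases}
\end{equation}
Any finitely many distinct sequences $\eta$ have distinct initial
segments of some common length. So (\ref{x.branch}) shows that the
family of all $\kappa^{\aleph_0}$ elements $v_\eta$ is $c$-independent.
The first assertion now follows from Lemma~\ref{L.yP}, and the second
from the first and Theorem~\ref{T.main}.
\end{proof}

\section{Two-sided self-injective overrings.}\label{S.two}

Utumi \cite{Utumi} showed that in a ring that is self-injective on both
sides, $yx=1$ implies $xy=1$. So not every ring has such an overring.
The next result gives an obstruction that also applies to commutative
rings, and its proof is a model for that of Theorem~\ref{T.center}. It
is akin to Osofsky's result \cite{O66} that no infinite direct sum of
nonzero modules is reflexive under a Morita duality.

If $\uf$ is an ultrafilter on a set $I$, and $P\subseteq I$, let
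$\uf(P)$ be $1$ if $P\in\uf$ and $0$ otherwise. Since finite
intersections of members of $\uf$ are nonempty,
\begin{equation}\label{x.fip}
\text{given $P_1,\dots,P_n\subseteq I$, some $i\in I$ satisfies
$1_{P_j}(i)=\uf(P_j)$ for all $j$.}
\end{equation}

\begin{proposition}\label{P.two}
If $S$ is right and left self-injective, and $c$ is a nonzero element of
$S$, then every $c$-independent subset of $S$ is finite.
\end{proposition}

\begin{proof}
If not, Zorn's lemma gives an infinite maximal $c$-independent subset
$V$. Choose elements $y_P$ $(P\subseteq V)$ as in Lemma~\ref{L.yP}, and
a nonprincipal ultrafilter $\uf$ on $V$. The rule
\[
\textstyle\sum_j s_j\,y_{P_j}\ \mapsto\ \sum_j\uf(P_j)\,s_j\,c
\]
gives a well-defined homomorphism from the left ideal $\sum_P Sy_P$ into
$S$. Indeed, by (\ref{x.fip}), any one sum on the right is obtained from
the corresponding sum on the left by right multiplication by some
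$v\in V$. By left self-injectivity, there is therefore a $z\in S$ with
$y_Pz=\uf(P)c$ for all~$P$.

For $v\in V$ we have $y_{\{v\}}z=0\neq y_{\{v\}}v$, so $z\notin V$. Now
suppose $zs+\sum_{i=1}^nv_is_i=0$, with $v_1,\dots,v_n\in V$ distinct.
Left multiplication by $y_{\{v_i\}}$ gives $cs_i=0$, and left
multiplication by $y_{V-\{v_1,\dots,v_n\}}$ gives $cs=0$. Thus
$V\cup\{z\}$ is $c$-independent, contradicting maximality.
\end{proof}

(This includes Utumi's result. If $yx=1$ and $c=1-xy$, then
$(cy^j)(x^ic)=\delta_{ij}c$, so the family $(x^ic)_{i\geq 0}$ is
$c$-independent.)

\section{A commutative ring that cannot be made
central.}\label{S.center}

We shall now show that for central elements, self-injectivity on one
side is enough to give the conclusion of Proposition~\ref{P.two}. The
new element $z$ in the above proof need not be central, so we can no
longer appeal to Zorn's lemma. Instead we adjoin elements one at a time,
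and keep track of a substitute for centrality, condition (\ref{x.back})
below.

\begin{theorem}\label{T.center}
If $S$ is right self-injective, and $c$ is a nonzero central element of
$S$, then every $c$-independent set of central elements of $S$ is
finite.
\end{theorem}

\begin{proof}
Suppose that $(z_n)_{n<\omega}$ is a $c$-independent family of central
elements. Let $\theta$ be the successor of the cardinal $\cd(S)$. We
shall extend our family to a family $(z_\beta)_{\beta<\theta}$ of
distinct elements of $S$, which is absurd.

First we choose some ultrafilters. An ultrafilter on a set $I$ induces
one on any set $I'\supseteq I$, consisting of the sets whose
intersections with $I$ belong to it. We use the same symbol for both;
distinct ultrafilters remain distinct under this operation. For
$n<\omega$, let $\uf_n$ be the principal ultrafilter at $n$ on $\omega$.
For $\omega\leq\alpha<\theta$, recursively choose an ultrafilter
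$\uf_\alpha$ on the set $\alpha$ that is different from all the
$\uf_\beta$ with $\beta<\alpha$. This is possible because an infinite
set $I$ carries $2^{2^{\cd(I)}}$ ultrafilters
\cite[Theorem~7.6]{Jech}.

Suppose that $\omega\leq\alpha\leq\theta$, and that $z_\beta$ has been
defined for all $\beta<\alpha$. For $P\subseteq\alpha$, let
\begin{equation}\label{x.Y}
Y_\alpha(P)\ =\ \{\,y\in S\ \mid\ y\,s\,z_\beta=1_P(\beta)\,cs
\ \text{ for all $s\in S$ and $\beta<\alpha$}\,\}.
\end{equation}
Clearly
\begin{equation}\label{x.mono}
Y_\alpha(P)\ \subseteq\ Y_{\alpha'}(P\cap\alpha')
\qquad(\omega\leq\alpha'\leq\alpha).
\end{equation}
We shall arrange that the following two conditions hold at every such
$\alpha$.
\begin{equation}\label{x.indep}
\begin{minipage}[c]{.86\textwidth}
If a finite sum $\sum_j s_j\,z_{\beta_j}\,t_j$ is zero, where
$s_j,t_j\in S$ and $\beta_j<\alpha$, then
$c\sum_{\{j\,\mid\,\beta_j=\beta\}}s_jt_j=0$ for every $\beta<\alpha$.
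\end{minipage}
\end{equation}
\begin{equation}\label{x.back}
\begin{minipage}[c]{.86\textwidth}
$z_\beta\,s\,y=\uf_\beta(P)\,cs$\quad for all $\beta<\alpha$,
$s\in S$, $P\subseteq\alpha$ and $y\in Y_\alpha(P)$.
\end{minipage}
\end{equation}
Note that (\ref{x.indep}) implies that every $Y_\alpha(P)$ is nonempty.
For it shows that
\[
\textstyle\sum_j s_j\,z_{\beta_j}\,t_j\ \mapsto\
c\sum_j 1_P(\beta_j)\,s_jt_j
\]
is a well-defined homomorphism of right modules from the two-sided ideal
generated by the $z_\beta$ into $S$. This homomorphism is left
multiplication by some $y\in S$, and then $y\in Y_\alpha(P)$.

For $\alpha=\omega$, condition (\ref{x.indep}) holds because the $z_n$
are central and $c$-independent. So does (\ref{x.back}), since
$z_nsy=syz_n=1_P(n)\,cs=\uf_n(P)\,cs$.

Both conditions pass to limit ordinals $\alpha>\omega$. This is true of
(\ref{x.indep}) because it involves finitely many $z_\beta$ at a time,
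and of (\ref{x.back}) by (\ref{x.mono}).

So assume that they hold at some $\alpha$ with
$\omega\leq\alpha<\theta$, and let us construct $z_\alpha$. On the
two-sided ideal generated by all the sets $Y_\alpha(P)$, consider the
rule
\begin{equation}\label{x.new}
\textstyle\sum_j s_j\,y_j\,t_j\ \mapsto\ c\sum_j\uf_\alpha(P_j)\,s_jt_j
\qquad(s_j,t_j\in S,\ y_j\in Y_\alpha(P_j)).
\end{equation}
Given one such sum, use (\ref{x.fip}) to choose $\beta<\alpha$ with
$1_{P_j}(\beta)=\uf_\alpha(P_j)$ for all $j$. By (\ref{x.Y}) and the
centrality of $c$,
\[
\textstyle\bigl(\sum_j s_j\,y_j\,t_j\bigr)\,z_\beta\ =\
\sum_j s_j\,1_{P_j}(\beta)\,c\,t_j\ =\ c\sum_j\uf_\alpha(P_j)\,s_jt_j.
\]
So the right-hand side of (\ref{x.new}) is zero whenever the left-hand
side is, and (\ref{x.new}) is a well-defined homomorphism of right
$S$-modules. It is therefore left multiplication by some element, which
we take as $z_\alpha$. Combining the definition of $z_\alpha$ with
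(\ref{x.back}), we have
\begin{equation}\label{x.back'}
z_\beta\,s\,y\ =\ \uf_\beta(P)\,cs\qquad
(\beta\leq\alpha,\ s\in S,\ P\subseteq\alpha,\ y\in Y_\alpha(P)).
\end{equation}
In view of (\ref{x.mono}), this gives (\ref{x.back}) at $\alpha+1$.

To get (\ref{x.indep}) at $\alpha+1$, suppose
$\sum_j s_jz_{\beta_j}t_j=0$ with all $\beta_j\leq\alpha$, and fix
$\beta\leq\alpha$. The ultrafilters $\uf_\gamma$ $(\gamma\leq\alpha)$ on
$\alpha$ are distinct. Hence there is a set $P\subseteq\alpha$ that
belongs to $\uf_\beta$, but to none of the finitely many $\uf_{\beta_j}$
with $\beta_j\neq\beta$. Choose $y\in Y_\alpha(P)$. By (\ref{x.back'}),
\[
\textstyle 0\ =\ \bigl(\sum_j s_j\,z_{\beta_j}\,t_j\bigr)\,y\ =\
\sum_j s_j\,\uf_{\beta_j}(P)\,c\,t_j\ =\
c\sum_{\{j\,\mid\,\beta_j=\beta\}}s_jt_j,
\]
as required. This completes the recursion.

Finally, if $z_\beta=z_\gamma$ with $\beta\neq\gamma$, then
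(\ref{x.indep}), applied to the relation $z_\beta-z_\gamma=0$, would give
$c=0$. So the $z_\beta$ $(\beta<\theta)$ are distinct, which is the
desired contradiction.
\end{proof}

Here is the example promised in the abstract.

\begin{corollary}\label{C.example}
Let $k$ be a field, and let $K$ be the commutative local $k$-algebra
with basis $1,\,c,\,x_0,\,x_1,\dots$ and multiplication
\[
x_ix_j=\delta_{ij}\,c,\qquad x_ic=c^2=0.
\]
Then $c$ acts as zero on every right or left self-injective $K$-algebra,
and is sent to zero by every homomorphism from $K$ into a two-sided
self-injective ring.

Thus $K$ is not a subring of the center of any right or left
self-injective ring, nor of any two-sided self-injective ring. In
particular, it has no commutative self-injective overring.
\end{corollary}

\begin{proof}
Let $h:K\to S$ be a ring homomorphism with $h(c)\neq 0$. The relations
$x_jx_i=\delta_{ij}c$ show that the elements $h(x_i)$ form an infinite
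$h(c)$-independent set. By Proposition~\ref{P.two}, $S$ is not two-sided
self-injective. If $h(K)$ is central, then Theorem~\ref{T.center},
applied to $S$ and to $S^{\mathrm{op}}$, shows that $S$ is
self-injective on neither side.
\end{proof}

Since $K$ is a pure algebra over itself, Theorem~\ref{T.alg}(ii) fails
for this base ring. The example also shows that the embedding of
Theorem~\ref{T.main} cannot in general be chosen to carry the center of
$R$ into the center of~$S$.

\end{document}
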